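\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title{A Linear Gap for Multiplication in List Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s, Rubin and Taylor asked whether $(a:b)$-choosability implies
$(am:bm)$-choosability. Hu and Li [arXiv:2611.03151] showed that, for
$m\ge2$, it does not even imply $(am+t:bm)$-choosability once $a$ is
large enough. For fixed $m$, their bound on $a$ is superexponential in
$b$ and $t$. We prove that $a\ge10^6b(bt+1)$ suffices for every $m\ge2$.
In particular, multiplication fails whenever $a\ge10^6b$, which is best
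possible up to the constant. We deduce that the supremum of the strong
fractional choice numbers of $k$-choosable graphs is at least
$(1+10^{-7})k$ for all $k\ge3$. The best previous lower bound, due to
Gu and Xu [arXiv:2611.03236], was $k+\Omega(\sqrt k)$. For large $k$ our
examples have $2^{O(k)}$ vertices, and among graphs of this size a gap of
order $k$ is the largest possible.
\end{abstract}

\smallskip
\noindent\textbf{Keywords:} multiple list coloring; strong fractional
choice number; Kneser graph; expander

\section{Introduction}

We consider finite simple graphs. Given a list $L(v)$ of colors at each
vertex of a graph $G$, an \emph{$(L:b)$-coloring} is a choice of
$b$-element sets $\phi(v)\subseteq L(v)$ in which adjacent vertices
receive disjoint sets. If such a coloring exists whenever all lists have
size $a$, then $G$ is \emph{$(a:b)$-choosable}. We write $\ch_b(G)$ for
the least such $a$. The \emph{choice number} is $\ch(G)=\ch_1(G)$, and
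$G$ is \emph{$k$-choosable} if $\ch(G)\le k$. The chromatic number is
denoted by $\chi(G)$, logarithms are natural, and $[n]=\{1,\ldots,n\}$.

The multiplication question of Erd\H{o}s, Rubin and Taylor~\cite{ERT}
asks whether an $(a:b)$-choosable graph must be $(am:bm)$-choosable.
This holds for $(a,b)=(2,1)$ by a theorem of Tuza and Voigt~\cite{TV},
but Dvo\v{r}\'ak, Hu and Sereni~\cite{DHS} found a $4$-choosable graph
that is not $(8:2)$-choosable. Jiang and Zhu~\cite{JZ} and Li and
Zhu~\cite{LZ} raised the possibility that one additional color repairs
the statement when $b=1$. It was ruled out independently by Hu and
Li~\cite{HL} and by Gu and Xu~\cite{GX}. For arbitrary $b\ge1$, $m\ge2$
and $t\ge0$, Hu and Li constructed an $(a:b)$-choosable graph that is
not $(am+t:bm)$-choosable, provided that
\begin{equation}\label{eq:HL}
 a\ge(6m\eta)^{\eta+3},\qquad\text{where}\quad
 \eta=4b+\left\lceil\frac{2(t+2b)}{m-1}\right\rceil.
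\end{equation}
For $b=1$ and $m=2$, the work of Gu and Xu reduces this to a bound that
is quadratic in $t$.

Our main theorem gives a bound that is linear in $t$ and independent
of $m$.

\begin{theorem}\label{thm:main}
Let $b\ge1$, $m\ge2$, $t\ge0$ and $a\ge10^6b(bt+1)$ be integers. Then
some graph on at most $7^{am+t}$ vertices is $(a:b)$-choosable and is
not $(am+t:bm)$-choosable.
\end{theorem}

This covers every case of~\eqref{eq:HL}, because $\eta\ge5$,
$m\eta\ge\max\{b,t+1\}$ and $6^8>10^6$. With $t=0$, it shows that
multiplication fails for all $a\ge10^6b$ and all $m\ge2$. This range is
optimal up to the constant, since an $(a:b)$-choosable graph with
$a<2b$ has no edges.

The extent of the failure can be measured by the \emph{strong fractional
choice number} $\ch_f^s(G)$ of Zhu~\cite{Zhu}. It is the infimum of the
real numbers $\rho$ such that $G$ is $(a:b)$-choosable whenever
$a/b\ge\rho$. Xu and Zhu~\cite{XZ} showed that
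\begin{equation}\label{eq:XZ}
 \ch_f^s(G)=\sup_{m\ge1}\frac{\ch_m(G)-1}{m}.
\end{equation}
Let $F(k)$ denote the supremum of $\ch_f^s(G)$ over all $k$-choosable
graphs $G$. Hu and Li posed the following question.

\begin{question}[\cite{HL}]\label{q:gap}
How fast does $F(k)-k$ grow with $k$?
\end{question}

They obtained a lower bound of order $\log k/\log\log k$. Gu and
Xu~\cite{GX} proved that
\begin{equation}\label{eq:small}
 F(3)\ge3+\tfrac17,\qquad F(k)\ge k+\tfrac13\quad(k\ge4),
\end{equation}
and that $k+\Omega(\sqrt k)\le F(k)\le2^{(1+o(1))k}$, where the upper
bound rests on a theorem of Saxton and Thomason~\cite{ST}. These results
leave room for an asymptotic form of multiplication, namely
$F(k)=(1+o(1))k$. The next theorem shows that this form fails too, and
that it fails at each fixed multiplicity.

\begin{theorem}\label{thm:gap}
For all integers $k\ge10^6$ and $m\ge2$, there is a graph $G$ with
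\[
 \chi(G)=\ch(G)=k\qquad\text{and}\qquad
 \ch_m(G)\ge km+\lfloor10^{-6}k\rfloor.
\]
For $m=2$, it can be chosen with at most $50^k$ vertices. Moreover,
\[
 F(k)\ge(1+10^{-7})k\qquad\text{for every }k\ge3.
\]
\end{theorem}

We have not optimized the constants. When $k$ is small, or $m$ is large
compared with $k$, the small gadgets of~\cite{GX,HL} give better lower
bounds on $\ch_m$.

The exponential size of our graphs is unavoidable. This follows from the
standard method of partitioning the colors at random, as
in~\cite{Alon,ATV}, which gives the following bound.

\begin{theorem}\label{thm:order}
Every $k$-choosable graph $G$ on $n\ge2$ vertices satisfies
\[
 \ch_f^s(G)\le\bigl(\sqrt k+2\sqrt{\log n}\bigr)^2.
\]
\end{theorem}

Thus a gap of order $k$ requires $2^{\Omega(k)}$ vertices. Together,
Theorems~\ref{thm:gap} and~\ref{thm:order} show that the maximum of
$\ch_f^s(G)-k$ over $k$-choosable graphs on at most $50^k$ vertices is
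$\Theta(k)$. We do not have a matching upper bound for graphs of
unrestricted size, so Question~\ref{q:gap} is not fully settled: it
remains open whether $F(k)=O(k)$. See Keszegh and Zhu~\cite{KZ} for a
related problem.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. We derive
Theorem~\ref{thm:gap} from it in Section~\ref{sec:gap}, and prove
Theorem~\ref{thm:order} in Section~\ref{sec:order}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The construction is a long chain of small vertex sets, one for each edge
of a Kneser graph. A gadget limits the number of colors available to each
set. For the original list sizes, the Borsuk--Ulam theorem finds a set in
which many colors can be saved, and this one saving is enough to color the
whole chain. For the multiplied list sizes, we choose lists that allow no
such saving. The $t$ additional colors do give a little room in every set,
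but an expander prevents this room from accumulating along the chain.
Kneser graphs, and large cliques carrying the full palette, already
appear in the constructions of Hu and Li~\cite{HL}.

Throughout this section, $a,b,m,t$ are as in Theorem~\ref{thm:main}. Let
\[
 \tau=bt,\qquad r=40(\tau+1),\qquad\lambda=100br,\qquad p=a+\lambda.
\]
Then $a\ge250\lambda$ and $t\le\lambda$. Choose an integer
$h\equiv a\pmod b$ with $a/4-\lambda\le h\le a/4-\lambda/2$, and let
$h'=h-4\lambda$. Since $h'\ge a/4-5\lambda$, we have
\begin{equation}\label{eq:h}
 h'>15\lambda\qquad\text{and}\qquad h'\ge p/6.
\end{equation}
Fix a set $\Omega$ of $am+t$ colors, let $\ell=hm+t$, and let
$\mathcal A$ be the family of all $\ell$-subsets of $\Omega$. As $m\ge2$,
\begin{equation}\label{eq:dim}
 |\Omega|-2\ell=m(a-2h)-t\ge2a-4h-t\ge p.
\end{equation}
For a vertex set $S$, we write $L(S)=\bigcup_{v\in S}L(v)$ and
$\phi(S)=\bigcup_{v\in S}\phi(v)$.

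We begin with two lemmas on coloring from arbitrary lists. The first lets
a small independent set consume only one color of a prescribed palette.

\begin{lemma}\label{lem:class}
Let $P$ and $\Phi$ be color sets with $|P|\le p$ and $|\Phi|\le\lambda$.
Let $I$ be a set of at most six vertices with lists of size $a$. Then we
can choose $c_v\in L(v)\setminus\Phi$ for each $v\in I$ so that
$|\{c_v:v\in I\}\cap P|\le1$.
\end{lemma}

\begin{proof}
Choose $c_v\notin P$ whenever this is possible. For each remaining vertex
$v$, the set $L(v)\setminus\Phi$ is a subset of $P$ of size at least
$a-\lambda$, so it misses at most $2\lambda$ colors of $P$. These sets
have at least $a-\lambda-5\cdot2\lambda>0$ colors in common. Give one
common color to all remaining vertices.
\end{proof}

The second lemma describes the restriction imposed by a clique in terms of
a single palette.

\begin{lemma}\label{lem:clique}
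Let $Z$ be a clique with $b|Z|\le a$, and let $L$ assign lists of size $a$
to its vertices. There is a color set $P$ with $|P|\le p$ such that $Z$
has an $(L:b)$-coloring avoiding $\Phi$ whenever $|\Phi|\le\lambda$ and
$|\Phi\cap P|\le a-b|Z|$.
\end{lemma}

\begin{proof}
If $|L(S)|\ge b|S|+\lambda$ for every nonempty $S\subseteq Z$, then
$P=\varnothing$ works by Hall's theorem. Otherwise, take a nonempty
$S\subseteq Z$ with $|L(S)|<b|S|+\lambda$, and let $P=L(S)$. Then
$|P|\le p$. Since $|L(S)|\ge a\ge b|Z|$, we also have
$b|Z\setminus S|<\lambda$.

Every list has at least $a-\lambda\ge\lambda$ colors outside $\Phi$, so we
can first color $Z\setminus S$ greedily. The list of a vertex in $S$ is
contained in $P$, and hence has at least $b|Z|$ colors outside $\Phi$. The
coloring therefore extends greedily to $S$.
\end{proof}

We now construct the gadget that limits the number of colors. When $b=1$,
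it is simply a clique. The induction in the proof serves to remove the
residue of $a$ modulo $b$.

\begin{lemma}\label{lem:limit}
Let $q$ be a multiple of $b$ with $0\le q\le\lambda/2$. There are a graph
$Q$ on at most $2a$ vertices and a set $Q^*\subseteq V(Q)$ with the
following properties.
\begin{enumerate}
\item[\rm(i)] Every $bm$-fold coloring $\phi$ of $Q$ with colors from
$\Omega$ satisfies $|\Omega\setminus\phi(Q^*)|\le mq+\tau$.
\item[\rm(ii)] For every assignment $L$ of lists of size $a$ to $Q$, there
is a color set $P$ with $|P|\le p$ such that, whenever
$|\Phi|\le\lambda/2$ and $|\Phi\cap P|\le q$, some $(L:b)$-coloring $\phi$
of $Q$ satisfies $\phi(Q^*)\cap\Phi=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the following statement by induction on $j\ge1$: if
$q\equiv ja\pmod b$ and $0\le q\le\lambda/2$, then there is such a graph on
at most $j(a/b+2)$ vertices, with $jt$ in place of $\tau$ in~(i). The
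lemma is the case $j=b$.

For $j=1$, let $Q$ be a complete graph on $(a-q)/b$ vertices and let
$Q^*=V(Q)$. A $bm$-fold coloring leaves exactly $mq+t$ colors of $\Omega$
unused, and~(ii) follows from Lemma~\ref{lem:clique}.

Now let $q\equiv(j+1)a\pmod b$. Choose $\sigma\in\{0,\ldots,b-1\}$ with
$\sigma\equiv ja\pmod b$, and let $Q_0,Q_0^*$ be given by the induction
hypothesis for $j$ and $b+\sigma$. Add three vertices $x,y,y'$ and a
clique $Z$ with
\[
 b|Z|=a-q-2b+\sigma.
\]
The right side is a positive multiple of $b$, and at most $a/b+2$ vertices
have been added. Add the edge $yy'$, join $x$ and $y'$ to all of $Q_0^*$,
and join $x$ and $y$ to all of $Z$. Call the resulting graph $Q$, and let
$Q^*=Z\cup\{x,y\}$.

For~(i), the induction hypothesis gives
$|\phi(x)\cup\phi(y')|\le m(b+\sigma)+jt$. Hence
\[
 |\phi(x)\cap\phi(y)|\le|\phi(x)\setminus\phi(y')|\le m\sigma+jt.
\]
It follows that
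$|\phi(Q^*)|\ge bm(|Z|+2)-m\sigma-jt=m(a-q)-jt$, so at most $mq+(j+1)t$
colors of $\Omega$ are unused on $Q^*$.

For~(ii), let $P_0$ be the set provided by the induction hypothesis for
$Q_0$, and let $P$ be the set provided by Lemma~\ref{lem:clique} for $Z$.
Given $\Phi$, we color $x,y,y'$ in steps, each of which avoids $\Phi$ and
all colors of earlier steps. At most $\lambda/2+3b\le\lambda$ colors are
ever forbidden. Apply Lemma~\ref{lem:class} to $\{x,y\}$ and $P$ a total
of $\sigma$ times, and then to $\{x,y'\}$ and $P_0$ a total of $b-\sigma$
times. Finally, give $b-\sigma$ further colors to $y$ and $\sigma$ further
colors to $y'$. Each of the three vertices has received $b$ colors, and
\[
 \begin{aligned}
 |\phi(\{x,y\})\cap P|&\le\sigma+2(b-\sigma)=2b-\sigma,\\
 |\phi(\{x,y'\})\cap P_0|&\le(b-\sigma)+2\sigma=b+\sigma.
 \end{aligned}
\]
By the second inequality and the choice of $P_0$, the coloring extends to
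$Q_0$. By the first, the set $\Phi\cup\phi(\{x,y\})$ contains at most
$q+2b-\sigma=a-b|Z|$ colors of $P$. This set has size at most $\lambda$,
so $Z$ can be colored avoiding it.
\end{proof}

The next lemma will locate the saving. As in B\'ar\'any's
proof~\cite{Barany} of Kneser's conjecture, we combine two classical
results about the unit sphere $S^p\subseteq\mathbb R^{p+1}$;
see~\cite{Matousek}. Gale's lemma provides $2\ell+p$ points of $S^p$ such
that every open hemisphere contains at least $\ell$ of them. The
Borsuk--Ulam theorem states that every continuous map
$g:S^p\to\mathbb R^p$ satisfies $g(x)=g(-x)$ for some $x$.

\begin{lemma}\label{lem:kneser}
For each $A\in\mathcal A$, let $g_A\in\mathbb R^p$ be a vector with
coordinate sum $h'$. Then there are disjoint sets $A,A'\in\mathcal A$ with
$\langle g_A,g_{A'}\rangle\ge h'/6$.
\end{lemma}

\begin{proof}
By~\eqref{eq:dim} and Gale's lemma, there are points $z_c\in S^p$, for
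$c\in\Omega$, such that every open hemisphere contains at least $\ell$ of
them. For $x\in S^p$, the numbers
$\prod_{c\in A}\max\{0,\langle x,z_c\rangle\}$, with $A\in\mathcal A$,
therefore have a positive sum. Dividing by this sum gives continuous
nonnegative functions $\mu_A(x)$ with $\sum_A\mu_A(x)=1$.

Let $g(x)=\sum_A\mu_A(x)g_A$, and choose $x$ with $g(x)=g(-x)$. The vector
$g(x)$ has coordinate sum $h'$, so the Cauchy--Schwarz inequality
and~\eqref{eq:h} give
\[
 \sum_{A,A'}\mu_A(x)\mu_{A'}(-x)\langle g_A,g_{A'}\rangle
 =\|g(x)\|^2\ge\frac{(h')^2}{p}\ge\frac{h'}6.
\]
The left side is a weighted average. Thus some pair of positive weight has
$\langle g_A,g_{A'}\rangle\ge h'/6$. The points indexed by $A$ and by $A'$
lie in opposite open hemispheres, and so $A\cap A'=\varnothing$.
\end{proof}

We also need a bipartite expander, which we obtain by the usual random
construction going back to Pinsker~\cite{Pinsker}. We regard a set
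$E\subseteq[r]\times[r]$ as a bipartite graph. For $S\subseteq[r]$, let
$\Gamma(S)=\{x:(x,y)\in E\text{ for some }y\in S\}$.

\begin{lemma}\label{lem:expander}
There is a union $E\subseteq[r]\times[r]$ of five perfect matchings such
that $|\Gamma(S)|\ge2|S|$ whenever $|\Gamma(S)|\le3\tau$.
\end{lemma}

\begin{proof}
Choose five perfect matchings independently and uniformly at random. The
probability that some set $S$ with $1\le|S|\le r/20$ has
$|\Gamma(S)|\le2|S|$ is at most
\[
 \sum_{s=1}^{r/20}\binom rs\binom r{2s}\left(\frac{2s}r\right)^{5s}
 \le\sum_{s=1}^{r/20}\left(\frac{8\mathrm e^3s^2}{r^2}\right)^s
 <\sum_{s\ge1}2^{-s}=1.
\]
Fix a choice with no such set. If $|S|>r/20=2\tau+2$, then passing to a
subset of size $r/20$ shows that $|\Gamma(S)|>3\tau$. The assertion
follows.
\end{proof}

Fix $E$ as in Lemma~\ref{lem:expander}. We construct a graph $H$ in four
steps.
\begin{enumerate}
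\item Take a clique $W_0$ of size $2r$. For each $A\in\mathcal A$, take a
clique $W_A$ of size $11r$ and join it completely to $W_0$. List all pairs
of disjoint members of $\mathcal A$ as $\{A_i,A_i'\}$, for $i\in[N]$, and
let
\[
 T_i=W_0\cup W_{A_i}\cup W_{A_i'}.
\]
By~\eqref{eq:dim}, every member of $\mathcal A$ occurs in some pair.

\item Let $U_i=\{u_{i,1},\ldots,u_{i,r}\}$ for $1\le i<N$, and let
$U_0=U_N=\varnothing$. For each $i\in[N]$, make $U_{i-1}\cup U_i$ a clique
and join it completely to $T_i$.

\item For each $i\in[N]$, let $R_i=\{v_{i,x,y}:(x,y)\in E\}$. We say that
$v_{i,x,y}$ lies in \emph{row} $x$ and \emph{column} $y$ of $R_i$. Join two
vertices of $R_i$ if they lie in different rows and different columns.
Join $v_{i,x,y}$ to every vertex of $T_i\cup U_{i-1}\cup U_i$ other than
$u_{i-1,x}$ and $u_{i,y}$ (where these exist). For $i<N$, join $R_i$
completely to $R_{i+1}$.

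\item For each $i\in[N]$, let
\[
 B_i=T_i\cup U_{i-1}\cup U_i\cup R_i,\qquad
 q_i=b\bigl(|T_i|+|U_{i-1}|+|U_i|\bigr).
\]
Then $|B_i|\le31r$ and $q_i\le b|B_i|\le\lambda/2$. Take a new copy
$Q_i,Q_i^*$ of the gadget in Lemma~\ref{lem:limit} with $q=q_i$, and join
$Q_i^*$ completely to $B_i$.
\end{enumerate}
There are no other edges. Define $f(v)=h$ if $v\in W_A$ for some
$A\in\mathcal A$, and $f(v)=a$ for all other vertices, including those of
$W_0$.

\begin{lemma}\label{lem:positive}
The graph $H$ has an $(L:b)$-coloring whenever $|L(v)|=f(v)$ for every
vertex $v$.
\end{lemma}

\begin{proof}
Let $P_i$ be the color set provided by Lemma~\ref{lem:limit}(ii) for the
lists on $Q_i$. It suffices to find an $(L:b)$-coloring $\phi$ of
$B_1\cup\cdots\cup B_N$ such that
\begin{equation}\label{eq:budget}
 |\phi(B_i)\cap P_i|\le q_i\qquad\text{for every }i\in[N].
\end{equation}
Indeed, $|\phi(B_i)|\le\lambda/2$, so such a coloring extends to each
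$Q_i$.

We first show that, for some $j\in[N]$, the set $T_j$ has an
$(L:b)$-coloring using at most $b(|T_j|-r)$ colors of $P_j$. Suppose not.
Then the following statements hold for every $i$.
\begin{enumerate}
\item[(a)] Fewer than $r$ vertices $w\in T_i$ satisfy
$|L(w)\setminus P_i|\ge\lambda$.
\item[(b)] There do not exist $r$ vertex-disjoint pairs
$(w,w')\in W_{A_i}\times W_{A_i'}$ with $|L(w)\cap L(w')|\ge\lambda$.
\end{enumerate}
If~(a) failed, we could give $r$ vertices pairwise disjoint $b$-sets
outside $P_i$. If~(b) failed, we could give each of the $r$ pairs a common
$b$-set, with disjoint sets for different pairs. In either case the
coloring would extend greedily to $T_i$, since $b|T_i|\le\lambda\le h$, and
would use at most $b(|T_i|-r)$ colors of $P_i$.

Fix $i$. As $|W_0|=2r$, statement~(a) gives a vertex of $W_0$ whose list
has fewer than $\lambda$ colors outside $P_1$ and fewer than $\lambda$
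colors outside $P_i$. Hence $|P_1\cap P_i|\ge a-2\lambda$, and so
$|P_i\setminus P_1|\le3\lambda$. Using~(a) again, we find for every
$A\in\mathcal A$ a set $W_A'\subseteq W_A$ of $10r$ vertices, each having
at least $h-4\lambda=h'$ list colors in $P_1$. For each such vertex $w$,
choose $L'(w)\subseteq L(w)\cap P_1$ of size $h'$.

Identify $P_1$ with a subset of $[p]$, and let $g_A\in\mathbb R^p$ be the
average of the indicator vectors of the sets $L'(w)$ with $w\in W_A'$. By
Lemma~\ref{lem:kneser}, there is an index $i$ such that the average of
$|L'(w)\cap L'(w')|$ over $W_{A_i}'\times W_{A_i'}'$ is at least $h'/6$.
On the other hand, by~(b) and K\H{o}nig's theorem, the pairs with
$|L'(w)\cap L'(w')|\ge\lambda$ can be covered by fewer than $r$ vertices.
They account for at most $10r^2$ of the $100r^2$ pairs. The average is
therefore at most $\lambda+h'/10$, which is less than $h'/6$
by~\eqref{eq:h}. This contradiction proves that $j$ exists.

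Color $T_j$ using at most $b(|T_j|-r)$ colors of $P_j$. Extend the coloring
greedily to the remaining cliques $W_A$. This is possible because each of
their vertices has fewer than $13r$ colored neighbors and $h\ge13br$.

We next partition the vertices of the sets $U_i$ and $R_i$ into classes.
For each $i\in[N]$, there are $r$ classes of \emph{level} $i$:
\begin{itemize}
\item if $i<j$, each class consists of a column $y$ of $R_i$ together with
$u_{i,y}$;
\item if $i>j$, each class consists of a row $x$ of $R_i$ together with
$u_{i-1,x}$;
\item if $i=j$, the classes are the rows of $R_j$.
\end{itemize}
The set $U_i$ is covered at level $i$ when $i<j$, and at level $i+1$ when
$j\le i<N$, so this is indeed a partition. Each class is an independent set
of at most six vertices, all with lists of size $a$.

Color the classes one at a time. For a class of level $i$, apply
Lemma~\ref{lem:class} a total of $b$ times with $P=P_i$, each time letting
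$\Phi$ be the set of colors already present on
$B_{i-1}\cup B_i\cup B_{i+1}$, where $B_0=B_{N+1}=\varnothing$. We have
$|\Phi|\le93br\le\lambda$. These three sets contain the class and all its
colored neighbors, so the result is an $(L:b)$-coloring.

The classes of level $i$ together use at most $br$ colors of $P_i$. If
$i\ne j$, they cover $R_i$ and one of $U_{i-1},U_i$ of size $r$. The other
vertices of $B_i$ use at most $q_i-br$ colors, so~\eqref{eq:budget} holds.
Finally,
\[
 |\phi(B_j)\cap P_j|\le b(|T_j|-r)+b\bigl(|U_{j-1}|+|U_j|\bigr)+br=q_j.
 \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:negative}
Let $L_0(v)=A$ for $v\in W_A$ and $A\in\mathcal A$, and let
$L_0(v)=\Omega$ for all other vertices. Then $|L_0(v)|=mf(v)+t$ for every
$v$, and $H$ has no $(L_0:bm)$-coloring.
\end{lemma}

\begin{proof}
The list sizes are immediate. Suppose that $\phi$ is an
$(L_0:bm)$-coloring. Lemma~\ref{lem:limit}(i) gives
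$|\phi(B_i)|\le mq_i+\tau$. Any two vertices of $T_i\cup U_{i-1}\cup U_i$
are adjacent or have disjoint lists, so this set uses exactly $mq_i$
colors. As $R_i$ is completely joined to $T_i$, it follows that
\begin{equation}\label{eq:extra}
 |\phi(R_i)\setminus\phi(U_{i-1}\cup U_i)|\le\tau.
\end{equation}

Let $s_0=0$, and for $i\in[N]$ let
\[
 s_i=|\phi(U_i)\setminus\phi(R_i)|,\qquad
 C_i=\phi(R_i)\setminus\phi(U_i).
\]
For $i>1$, the sets $R_{i-1}$ and $R_i$ have no common color, so at most
$s_{i-1}$ colors of $\phi(U_{i-1})$ occur on $R_i$. This is also true for
$i=1$. By~\eqref{eq:extra},
\begin{equation}\label{eq:C}
 |C_i|\le s_{i-1}+\tau\qquad\text{for every }i\in[N].
\end{equation}

We prove by induction that $s_i\le2\tau$ for $0\le i<N$. Let $1\le i<N$ and
assume that $s_{i-1}\le2\tau$, so that $|C_i|\le3\tau$. Pairwise
intersecting edges of a bipartite graph form a star. Hence the vertices of
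$R_i$ receiving a given color lie in one row or in one column. Let
$\alpha(x)$ count the colors of $C_i$ whose occurrences on $R_i$ all lie in
row $x$. Among the colors of $C_i$ not counted in this way, let $\beta(y)$
count those whose occurrences lie in column $y$. Write
$\beta=\sum_y\beta(y)$. A color of $\phi(u_{i-1,x})$ can occur on $R_i$
only in row $x$, so~\eqref{eq:extra} gives $\beta\le\tau$. Also,
\[
 \sum_x\alpha(x)=|C_i|-\beta\le3\tau-\beta.
\]

Let $\delta(y)=|\phi(u_{i,y})\setminus\phi(R_i)|$. Since $U_i$ is a clique,
$\sum_y\delta(y)=s_i$. The vertex $v_{i,x,y}$ receives at most
$bm-\delta(y)$ colors from $\phi(U_i)$, and at most $\alpha(x)+\beta(y)$
colors from $C_i$. Therefore
\[
 \alpha(x)\ge\delta(y)-\beta(y)\qquad\text{for every }(x,y)\in E.
\]
For each integer $j\ge1$, let $S_j=\{y:\delta(y)-\beta(y)\ge j\}$. Then
$\Gamma(S_j)\subseteq\{x:\alpha(x)\ge j\}$, and in particular
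$|\Gamma(S_j)|\le3\tau$. Lemma~\ref{lem:expander} now gives
\[
 s_i-\beta\le\sum_{j\ge1}|S_j|
 \le\frac12\sum_{j\ge1}|\Gamma(S_j)|
 \le\frac12\sum_x\alpha(x)\le\frac{3\tau-\beta}2.
\]
Thus $s_i\le(3\tau+\beta)/2\le2\tau$, which completes the induction.

Since $U_N$ is empty, \eqref{eq:C} yields $|\phi(R_N)|=|C_N|\le3\tau$.
However, a perfect matching in $E$ corresponds to a clique of size
$r>3\tau$ in $R_N$, a contradiction.
\end{proof}

It remains to make the list sizes uniform. We use the copying construction
of Dvo\v{r}\'ak, Hu and Sereni~\cite{DHS}, which was extended in~\cite{HL}.
As in~\cite{GX}, the copies are attached to a clique.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be a clique of size $(a-h)/b$, and let $\Omega'$ be a set of $am+t$
colors disjoint from $\Omega$. For every subset $S\subseteq\Omega'$ of size
$(a-h)m$, take a copy $H_S$ of $H$. In each copy, join the vertices with
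$f(v)=h$ to all of $K$. Let $G$ be the resulting graph.

Given lists of size $a$ on $G$, choose a $b$-fold coloring of $K$ greedily.
It uses $a-h$ colors, so each vertex $v$ in each copy keeps at least $f(v)$
available colors. By Lemma~\ref{lem:positive}, the coloring extends to $G$.
Thus $G$ is $(a:b)$-choosable.

Now give every vertex of $K$ the list $\Omega'$. In $H_S$, give $v$ the
list $L_0(v)\cup S$ if $f(v)=h$, and the list $L_0(v)$ otherwise. All lists
have size $am+t$. A $bm$-fold coloring from these lists would use some set
$S$ of exactly $(a-h)m$ colors on $K$. Its restriction to $H_S$ would be an
$(L_0:bm)$-coloring, contrary to Lemma~\ref{lem:negative}.

Finally, $N\le3^{am+t}$ and $|V(H)|\le N(31r+2a)\le3aN$. Since $a\ge10^6$,
\[
 |V(G)|\le a+2^{am+t}|V(H)|\le4a\cdot6^{am+t}\le7^{am+t}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

\begin{proof}
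Let $k\ge10^6$. Apply Theorem~\ref{thm:main} with $a=k$, $b=1$ and
$t=\lfloor10^{-6}k\rfloor-1$, and add a disjoint copy of $K_k$. The
resulting graph $G$ satisfies $\chi(G)=\ch(G)=k$ and $\ch_m(G)\ge km+t+1$,
as required.

For $m=2$, this graph has at most $7^{2k+t}+k\le50^k$ vertices,
and~\eqref{eq:XZ} gives
\[
 \ch_f^s(G)\ge k+\frac t2\ge k+5\cdot10^{-7}k-1.
\]
The right side is at least $(1+10^{-7})k$ when $k\ge3\cdot10^6$. For
$3\le k<3\cdot10^6$, the bound $F(k)\ge(1+10^{-7})k$ follows
from~\eqref{eq:small}.
\end{proof}

\section{Proof of Theorem~\ref{thm:order}}\label{sec:order}

\begin{proof}
We may assume that $k=\ch(G)\le n$. Let
$\rho=(\sqrt k+2\sqrt{\log n})^2$. By~\eqref{eq:XZ}, it suffices to show
that $\ch_m(G)\le\lceil m\rho\rceil$ for every $m\ge1$.

Consider lists of size $\lceil m\rho\rceil$, and let $s=\min\{k,m\}$ and
$q=\max\{k,m\}$. Place each color independently and uniformly in one of $s$
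parts. The number of colors of a given list in a given part is binomial
with mean $\mu\ge m\rho/s$, and so $\sqrt\mu\ge\sqrt q+2\sqrt{\log n}$. By
the Chernoff bound, this number is less than $q$ with probability at most
\[
 \exp\left(-\frac{(\mu-q)^2}{2\mu}\right)
 <\exp\left(-\frac{(\sqrt\mu-\sqrt q)^2}{2}\right)\le n^{-2}.
\]
There are $ns\le n^2$ such events. Hence, for some partition, every list
has at least $q$ colors in every part.

If $m\le k$, then $G$ can be list colored once from each of the $m$ parts,
and together these colorings form an $m$-fold coloring. If $m>k$, take a
proper $k$-coloring of $G$, and give each vertex in the $i$th color class
$m$ colors of its list from the $i$th part. In both cases we obtain the
required coloring.
\end{proof}

\end{document}
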